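\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Partially Fair Computation for Any Number of Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When distrustful parties compute a function without an honest majority, a coalition may learn the result first and then walk away. \emph{Partial fairness}, or $1/p$-security, limits the effect of any attack to probability $1/p$. For functionalities with polynomially many outputs, general protocols of this kind were known for a constant number of parties. Beimel, Omri and Orlov (2010) asked whether the number of parties can grow, whether the doubly exponential round complexity can be improved, and whether the protocols can be fully private.

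We answer all three questions. For $n$ parties of which at least $h$ are honest, and a functionality with $g$ outputs, we give a private $1/p$-secure protocol with $O(ng\,(2np)^{n/h})$ rounds under standard assumptions. We also prove that $g\,p^{\Omega(n/h)}$ rounds are necessary when $h\le n/2$ and $p$ exceeds an absolute constant. Thus every functionality with polynomial range can be computed with partial fairness if and only if a constant fraction of the parties is honest. The protocol's use of decoys resembles the hidden exploration technique from incentive-compatible bandits.
\end{abstract}

\section{Introduction}

A group often needs to reach a decision that depends on its members' secrets. Voters choose a winner, bidders determine a price, and firms decide whether to form a consortium. Secure computation lets the group do this without a trusted party. However, someone has to learn the result first. A participant who dislikes the result can leave at that moment, so that the others either get no result or must compute a different one.

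With an honest majority this problem can be eliminated \citep{GMW87}. Without one it cannot, even for tossing a coin \citep{Cleve86}. \citet{GK10} proposed to keep the ideal guarantee, in which everybody always gets the result, and to tolerate a small probability $1/p$ of deviating from it. They achieved this for two parties whenever the function has polynomially many inputs or outputs. \citet{BOO10} and \citet{BLOO11} extended it to a constant number of parties.

The examples above have few possible outcomes and many participants. This paper determines when partial fairness is possible in that regime.

\subsection{Our model and scope}

There are $n$ parties with private inputs, who communicate in synchronous rounds over a broadcast channel. They wish to compute a possibly randomized function whose output is common to all and takes one of $g$ values. A polynomial-time adversary corrupts up to $n-h$ parties and controls them arbitrarily. A protocol is \emph{$1/p$-secure} if its execution can be distinguished from an ideal one with advantage at most $1/p$. It is \emph{private} if the adversary's view alone can be simulated with negligible error. The security parameter is $\kappa$. Formal definitions are in Section~\ref{sec:model}.

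\xhdr{Discussion.}
Some restriction on the function is needed. With super-polynomial domain and range, $1/p$-security is impossible in general even for two parties \citep{GK10}. With a super-constant number of parties, a polynomial domain for each party does not suffice \citep{BOO10}. These impossibility results all use super-polynomial ranges.

Privacy does not follow from $1/p$-security: a $1/p$-secure protocol may publish every input with probability $1/p$.

\xhdr{Objectives.}
We address the three open problems stated in \citet[Section 1.1]{BOO10}. To our knowledge, none has been resolved since.
\begin{itemize}
\item[(Q1)] Do efficient $1/p$-secure protocols exist for a non-constant number of parties, when domain and range both have polynomial size?
\item[(Q2)] Can the doubly exponential dependence on the number of parties be improved?
\item[(Q3)] Are there general multiparty $1/p$-secure protocols that are also private?
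\end{itemize}

\subsection{Our contributions}

We show that the difficulty of the problem is governed by the ratio $n/h$.

\xhdr{A private protocol.}
We give a private $1/p$-secure protocol with
\[ O\big(n\,g\,(2np)^{n/h}\big) \]
rounds, with no restriction on the domain (Theorem~\ref{thm:upper}). This is polynomial for any polynomial number of parties if, say, one percent of them are honest. When only one party is honest, a refinement uses $O(ng\,(4p)^n)$ rounds (Theorem~\ref{thm:refined}). These results answer (Q2) and (Q3) in the affirmative.

\xhdr{A lower bound.}
Let $k=\lfloor n/h\rfloor\ge2$. An explicit deterministic function, with domain size $O(p^2g^2)$ per party, requires at least
\[ (g-1)\Big(\frac{p}{16k^2}\Big)^{k-1} \text{ rounds if } p\ge 32k^2,
\qquad
\frac{g-1}{k}\Big(\frac{p}{256}\Big)^{(k-1)/2} \text{ rounds if } p\ge 512 \]
(Theorem~\ref{thm:lower}). So the linear dependence on $g$ is optimal, and the optimal exponent of $p$ lies between $\lfloor n/h\rfloor-1$ and $n/h$. For $h=1$ and all $p$ above an absolute constant, the round complexity is $g\,p^{\Theta(n)}$.

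\xhdr{A characterization.}
Together the two bounds settle (Q1). If $n/h$ is bounded, the answer is yes for every functionality with polynomial range. If $n/h$ is unbounded, the answer is no, already for a Boolean function with polynomial domain.

\subsection{Our techniques and assumptions}

Our use of decoys resembles the \emph{hidden exploration} technique of \citet{MSS15}. Their planner must occasionally issue a recommendation that an agent would reject if she knew its purpose. The planner places it at a uniformly random position among many ordinary recommendations. This works because, with some probability, an ordinary recommendation is the very same message. The amount of cover needed is inversely proportional to that probability.

Our protocol must send a message that a coalition would exploit if it knew its purpose, namely the one that first carries the output. We hide it among decoys in the same way. In the bandit problem, the prior supplies the chance that an ordinary message looks like the special one. Here we have to create that chance, and this has a cost: a decoy that looks real to the coalition may also look real to the honest parties.

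We control this cost with \emph{vetoes}. In a decoy, each party independently receives either a common random value or a signed proof that this is a decoy. If someone leaves, one veto suffices to restart the computation. A decoy fools the coalition when none of its $n-h$ members has a veto, and fools the honest parties when none of the $h$ has one. Balancing these two probabilities gives the exponent $n/h$. For privacy, we withdraw all vetoes one round \emph{before} the output is sent. A coalition that has seen the output can then never force a second evaluation.

The lower bound shows that this tradeoff is present in every protocol. A large coalition must see false alarms, or it would recognize the real output. But each additional group of $h$ parties makes a joint false alarm about $p$ times rarer.

The protocol assumes enhanced trapdoor permutations and collision-resistant hashing. The lower bound is unconditional.

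\section{Related work}

\xhdr{Hiding a special round.}
Incentivized exploration originates with \citet{KMP14}, and our comparison is with the formulation of \citet{MSS15}. A secret special round has its own, earlier history in cryptography. It appears in rational secret sharing \citep{HT04} and in work on fairness \citep{Katz07,GHKL08,MNS09}. \citet{GK10} use uniformly random decoy values to obtain a private two-party protocol with $O(gp^2)$ rounds. Our Lemma~\ref{lem:hide} is a form of their Lemma~2, and for $n=2$ we recover their round complexity. We do not claim the hiding principle as new.

\xhdr{Detailed comparison to \citet{BOO10} and \citet{BLOO11}.}
The first paper tolerates $t<2n/3$ corruptions. It gives a secret-shared fallback value to each of exponentially many subsets of parties, and uses $(2p)^{2^t+1}g^{2^t}$ rounds. In the same regime we use $O(n^4p^3g)$ rounds. The second paper, its published successor, tolerates any number of corruptions, still for constant $n$.

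For deterministic functions with constant-size domains and $t<2n/3$, these papers allow $n=O(\log\log\kappa)$, and \citet{BOO10} rule out $n=\omega(\log\kappa)$. Corollary~\ref{cor:upper} closes this gap. We borrow from them the standard method of releasing prepared messages through signed shares.

\xhdr{Coin tossing and other relaxations.}
Sharper upper bounds are known for the special case of coin tossing \citep{MNS09,BOO15,HT14,BHLT17}, where there are no inputs to protect. Our lower bound uses the backup values of \citet{Cleve86}. It also uses a randomized stopping rule that is insensitive to any one party, an idea that \citet{BHMO18} brought to coin tossing from differential privacy. Our hard function is built from the code $a\mapsto(a,a^2)$, known from cheater detection in secret sharing \citep{CPS02,CDFPW08}.

\citet{CHOR18} reduce full security to fairness when a constant fraction of parties is honest; they assume fair protocols as a building block. Timing assumptions can circumvent Cleve's bound \citep[e.g.,][]{BCDG26}; they lie outside our model.

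\section{Model and preliminaries}\label{sec:model}

The integers $n,h,p,g$ are efficiently computable, polynomially bounded functions of $\kappa$, with $1\le h\le n$ and $g\ge2$. A \emph{functionality} is a probabilistic polynomial-time map $f:X^n\to Z$, where $Z=\{0,\dots,g-1\}$. We fix a default input in $X$.

The adversary is non-uniform, runs in probabilistic polynomial time, and has an auxiliary input. It corrupts a fixed, possibly empty, set of at most $n-h$ parties. It is \emph{rushing}: in each round it receives the honest messages before sending its own. Random choices are sampled up to negligible statistical error, which we ignore.

\xhdr{Security.}
In the \emph{ideal execution}, honest parties hand their inputs to a trusted party. A polynomial-time \emph{simulator}, given the corrupted parties' inputs and the auxiliary input, submits inputs of its choice for them. The trusted party evaluates $f$ once and sends the result to everybody. The honest parties output it, and the simulator outputs what it likes.

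\begin{definition}[\citealp{GK10,BOO10}]\label{def:secure}
A protocol is \emph{$1/p$-secure} for $f$ if every adversary has a simulator with the following property. For all inputs and auxiliary inputs, no non-uniform polynomial-time test distinguishes
\[ (\text{adversary's output, honest outputs})
\quad\text{from}\quad
(\text{simulator's output, ideal honest outputs}) \]
with advantage more than $1/p+\mathrm{negl}(\kappa)$. The protocol is also \emph{private} if the first components alone can be distinguished only with negligible advantage.
\end{definition}

\xhdr{Cryptographic tools.}
A \emph{call with identifiable abort} is an ideal evaluation of a randomized function that may give different outputs to different parties. The adversary receives the corrupted parties' outputs first. It then either lets the honest parties receive theirs, or cancels the call and names a corrupted participant to everybody.

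\begin{fact}[\citealp{BOO15}, building on \citealp{GMW87,BMR90,Pass04}]\label{fact:abort}
Assume enhanced trapdoor permutations and collision-resistant hash functions. Any polynomial-time call with identifiable abort can be realized by a constant-round protocol, with negligible error, against any number of corruptions.
\end{fact}

By sequential composition \citep{Canetti00}, we may analyze our protocols as if the calls were ideal. The same assumptions give stateless signatures that are unforgeable under chosen-message attack \citep{Rompel90}.

\section{Basic technique: hiding the output among decoys}\label{sec:basic}

This section describes a single attempt to deliver a value $y\in Z$ to a set $S$ of parties. No cryptography is involved yet.

\subsection{Hiding one message}

\begin{lemma}\label{lem:hide}
Let $V_1,\dots,V_L$ be i.i.d.\ with $\Pr[V_1=v^*]\ge\alpha>0$. Let $K$ be uniform on $\{1,\dots,L\}$ and independent of them. An observer reads the sequence in order, with $V_K$ replaced by $v^*$, and may stop after any entry. Then she stops at position $K$ with probability at most $1/(\alpha L)$.
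\end{lemma}

\begin{proof}
Fix her random coins. Let $\tau$ be the position where she would stop on the unmodified sequence. The probability in question is
\[ \frac1L\sum_{\ell=1}^L\Pr[\tau=\ell\mid V_\ell=v^*]
\le\frac1{\alpha L}\sum_{\ell=1}^L\Pr[\tau=\ell]\le\frac1{\alpha L}.\qedhere \]
\end{proof}

\subsection{The schedule and its analysis}

An attempt has $L$ phases of two rounds each. In every round each party receives a private \emph{token}, which is either a value in $Z$ or a veto. One random phase delivers $y$, and the earlier phases are decoys.

\begin{algo}[The schedule of tokens]\label{alg:schedule}
The parameters are $y$, $L$, and rates $\rho_i\in(0,1)$ for $i\in S$.
\begin{enumerate}
\item Draw $K$ uniformly from $\{1,\dots,L\}$.
\item In each phase $\ell<K$, draw $u_\ell$ uniformly from $Z$ and \emph{mark} each $i\in S$ with probability $\rho_i$, all independently. In phase $K$, set $u_K=y$ and mark everybody.
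\item In each phase $\ell\le K$, a marked party gets the value $0$ in round $2\ell-1$ and the value $u_\ell$ in round $2\ell$. An unmarked party gets a veto in both rounds.
\item In all rounds after $2K$, everybody gets $y$.
\end{enumerate}
\end{algo}

Three properties are immediate.
\begin{itemize}
\item[(P1)] In each round, all tokens other than vetoes are equal. From round $2K$ on, all tokens equal $y$.
\item[(P2)] There are no vetoes from round $2K-1$ on.
\item[(P3)] The index $K$ and the tokens before round $2K$ can be sampled without knowing $y$.
\end{itemize}

Let $C\subsetneq S$ be a coalition, and let $H=S\setminus C$. The coalition may know $y$. It sees its own tokens round by round, and may \emph{interrupt} a round after seeing its tokens for that round. Let $t^*$ be the last round before the interruption, with $t^*=2L$ if there is none. We single out two bad events:
\begin{itemize}
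\item an \emph{interception}: $t^*=2K-1$;
\item a \emph{false consensus}: $1\le t^*\le 2K-2$, and no party in $H$ has a veto in round $t^*$.
\end{itemize}

\begin{lemma}\label{lem:attempt}
For every strategy of the coalition,
\[ \Pr[\text{interception}]\le \frac{g}{L\prod_{i\in C}\rho_i},
\qquad
\Pr[\text{false consensus}]\le\prod_{i\in H}\rho_i. \]
\end{lemma}

\begin{proof}
Draw decoys for all $L$ phases, and let $V_\ell$ consist of the coalition's tokens in the $\ell$-th decoy. Let $v^*$ be the outcome in which every member of $C$ gets $0$ and then $y$. We have $\Pr[V_\ell=v^*]\ge g^{-1}\prod_{i\in C}\rho_i$. Up to phase $K$ the coalition sees $V_1,\dots,V_{K-1},v^*$. An interception requires it to stop in phase $K$, so Lemma~\ref{lem:hide} gives the first bound.

For the second, condition on $K$, the values $u_\ell$, the marks of $C$, and the coalition's coins. These determine $t^*$ and are independent of the decoy marks of $H$. If $1\le t^*\le2K-2$, then phase $\lceil t^*/2\rceil$ is a decoy. All of $H$ is marked in it with probability $\prod_{i\in H}\rho_i$.
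\end{proof}

\section{Reduction to computation with identifiable abort}\label{sec:upper}

The protocol maintains a public set $S$ of \emph{active} parties and repeats attempts until one ends with an output. An attempt begins with one call with identifiable abort, which prepares the whole schedule in secret-shared form. The parties then release the tokens round by round. If someone stops cooperating, they fall back on the last complete round.

\begin{algo}[The protocol]\label{alg:protocol}
Initially $S$ contains all parties. Set
\begin{equation}\label{eq:params}
\rho_i=\rho=(2np)^{-1/h}\quad\text{for all } i,\qquad L=\big\lceil g\,(2np)^{n/h}\big\rceil .
\end{equation}
Each attempt has three stages.
\begin{enumerate}
\item \emph{Setup.} The active parties submit their inputs to a call with identifiable abort, which does the following.
\begin{enumerate}
\item It evaluates $f$, using default inputs outside $S$, and runs Algorithm~\ref{alg:schedule} on the result $y$.
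\item It generates a fresh signing key and signs each token together with its owner and round. It pads the signed tokens to a common length and splits each into $|S|$ random XOR shares, one per active party.
\item For each party $j$ and round $t$, it signs a \emph{bundle} containing $j$, $t$, and $j$'s shares of the \emph{other} parties' round-$t$ tokens.
\item It gives each party the verification key, its signed bundles, and its shares of its own tokens.
\end{enumerate}
If the call is cancelled, the named party is removed from $S$ and a new attempt begins.

\item \emph{Release.} In round $t=1,\dots,2L$, every active party broadcasts its signed bundle for $t$. If all bundles are valid, each party reconstructs its own signed token. Otherwise the offenders are removed from $S$ and the stage stops. Let $t^*$ be the last round in which all bundles were valid. If $t^*=0$, a new attempt begins.

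\item \emph{Settlement.} Every active party whose round-$t^*$ token is a veto broadcasts it with its signature. If some active party broadcasts its own validly signed veto for round $t^*$, a new attempt begins. Otherwise each party outputs its round-$t^*$ token.
\end{enumerate}
\end{algo}

\begin{theorem}[Protocol]\label{thm:upper}
Under the assumptions of Fact~\ref{fact:abort}, and provided that $L$ is polynomial in $\kappa$, Algorithm~\ref{alg:protocol} is a private $1/p$-secure protocol for $f$ against $n-h$ corruptions. It runs in polynomial time and uses $O(ng\,(2np)^{n/h})$ rounds.
\end{theorem}

\begin{corollary}\label{cor:upper}
Under the same assumptions, suppose $n/h=O(1)$. For every polynomial $p$, there is a private $1/p$-secure protocol for
\begin{itemize}
\item[(a)] every functionality with polynomial range, for any polynomial $n$;
\item[(b)] every deterministic functionality with constant-size domains, for $n=O(\log\kappa)$.
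\end{itemize}
\end{corollary}

Part (b) follows from part (a), since such a function has at most $|X|^n$ values and they can be listed in polynomial time. As in the earlier protocols for polynomial range, an attack may, with probability at most $1/p$, produce an output that is inconsistent with the honest inputs.

\subsection{Proof of Theorem~\ref{thm:upper}: simulation and privacy}\label{sec:sim}

We treat the calls as ideal, and exclude the negligible event that the adversary presents a valid signature on a message that was not signed. Honest parties are never removed, and they agree on $S$ and $t^*$. By (P1), they also agree on the output.

An attempt in which nobody is removed has $t^*=2L$, and so it is the last one. Hence there are at most $n$ attempts, each of $2L+O(1)$ rounds. This gives the round complexity.

Consider what the adversary sees in one attempt. Its shares from the setup are uniform and independent of the tokens, because each token has a share held by an honest party. In release round $t$ it sees the honest bundles. The shares of an honest party's token in these bundles are uniform, because the owner's share is never broadcast. The shares of a corrupted party's token are uniform subject to reconstructing that signed token. So until settlement, the adversary's view can be generated from its own tokens so far and independent randomness.

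The simulator runs the adversary and plays the setup and the honest parties. In each attempt it does the following.
\begin{itemize}
\item It records the inputs that the adversary submits. It generates the keys, and uniform shares and signed bundles for the corrupted parties.
\item It samples $K$ and all tokens before round $2K$, as (P3) permits. It generates and signs the honest bundles one round at a time, with the distribution described above.
\item If release round $2K$ is reached, it submits the recorded inputs to the trusted party, with defaults for the parties that were inactive at this setup. It uses the answer as $y$ in the remaining rounds.
\item In settlement, it broadcasts the honest parties' signed vetoes, if any.
\end{itemize}
If the execution ends before the trusted party has been invoked, the simulator invokes it with default inputs. Finally, it outputs what the adversary outputs.

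If round $2K$ is reached, then $t^*\ge2K-1$. By (P2) there is no veto, so this attempt is the last. Therefore the simulator invokes the trusted party exactly once. When the answer is used, it has the same conditional distribution as the real $y$, because the earlier view is independent of that evaluation of $f$ given the submitted inputs. The simulated and real views are thus identically distributed, apart from forgeries. This proves privacy.

\subsection{Proof of Theorem~\ref{thm:upper}: the honest outputs}\label{sec:outputs}

Let $w$ be the token on which the simulated honest parties settle. By the argument above, the simulated view together with $w$ is distributed as the real view together with the real honest output. It remains to bound the probability that $w$ differs from the trusted party's answer.

If the last attempt has $t^*\ge2K$, the two are equal by (P1). Otherwise $1\le t^*\le2K-1$ and no honest party has a veto. That attempt then has an interception or a false consensus.

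Fix an attempt, and condition on the history before its setup, the submitted inputs, and $y$. The adversary now plays the game of Lemma~\ref{lem:attempt}, with $|C|\le n-h$ and $|H|\ge h$. By \eqref{eq:params}, the two bad events have total probability at most
\[ \frac{g}{L\rho^{\,n-h}}+\rho^h\le\frac1{2np}+\frac1{2np}. \]
Summing over at most $n$ attempts gives $1/p$. \qed

\section{A lower bound for all protocols}\label{sec:lower}

\subsection{Results and discussion}

Let $q$ be a prime with $2p(g-1)<q\le4p(g-1)$. Partition $\F_q$ by residue modulo $g-1$ into sets $D_1,\dots,D_{g-1}$, each of size at least $2p$. Each party's input lies in $\F_q^2$. Write $s=(a,b)$ for the sum of all inputs, and define
\[ f(x_1,\dots,x_n)=
\begin{cases} v&\text{if } b=a^2\text{ and } a\in D_v,\\ 0&\text{if } b\ne a^2.\end{cases} \]

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose an $r$-round protocol, $r\ge1$, is $1/p$-secure for this $f$ against $n-h$ corruptions. Let $k=\lfloor n/h\rfloor$. For all sufficiently large $\kappa$, and every integer $j$ with $1\le j\le k/2$ and $p\ge32k^2/j^2$,
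\[ r\ \ge\ \frac{g-1}{j}\left(\frac{j^2p}{16k^2}\right)^{k-2j+1}. \]
\end{theorem}

The choices $j=1$ and $j=\lceil k/4\rceil$ give the two bounds in the Introduction. The theorem does not assume privacy. Its adversaries follow the protocol until they all fall silent at once. Applying the second bound with $g=2$, and with $p=\kappa$ or $p=2^{10}$, gives the following.

\begin{corollary}\label{cor:lower}
If $n/h$ is unbounded, some Boolean function with domain size $O(\kappa^2)$ has no polynomial-time $1/\kappa$-secure protocol. If $n/h=\omega(\log\kappa)$, some Boolean function with constant-size domains has no polynomial-time $2^{-10}$-secure protocol.
\end{corollary}

Throughout the proof we write
\[ \gamma=j/k,\qquad m=k-j,\qquad \delta=2/p,\qquad \theta=8\delta/\gamma^2 . \]
The hypotheses give $\gamma\le\frac12$, $j\le m<k$, $\theta\le\frac12$ and $\delta\le\gamma/32$.

\subsection{Backup values and two consequences of security}

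Partition the parties into groups $G_1,\dots,G_k$, each of size at least $h$. Fix the inputs and all random tapes. For $0\le t\le r$, the \emph{backup value} $B_i^t$ is the output of the first member of $G_i$ when everybody follows the protocol for $t$ rounds and the parties outside $G_i$ are silent afterwards. It is efficiently computable from the joint state of $G_i$ after round $t$. The value $B_i^r$ is that member's output in the honest execution.

An \emph{attack on $G_i$} corrupts all other groups. We write $\out$ for the output of the first member of $G_i$. Since the adversary is rushing, it knows $B_{i'}^t$ for all $i'\ne i$ before it sends its round-$t$ messages. It can then force $\out=B_i^{t-1}$ by withholding them, or $\out=B_i^t$ by sending them and stopping. At time $0$ it knows the values $B_{i'}^0$ and can force $\out=B_i^0$.

We compare several input distributions. Under $\Pr_0$, all inputs are independent and uniform. Under $\Pr_v$, for $v\in\{1,\dots,g-1\}$, they are uniform conditioned on $f=v$. In each case the inputs of any proper subset of parties are uniform and independent of the sum $s$.

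We use polynomially many attacks below. They can be combined into one adversary that reads the choice of attack from its auxiliary input. So for large $\kappa$, each event that we consider has real and ideal probabilities within $3/(2p)$ of each other. This holds for every input, and hence for every input distribution.

\begin{lemma}\label{lem:security}
Consider one of these attacks, and let $E$ be an event that the adversary reports in its output. For every $v\ne0$:
\begin{itemize}
\item[(a)] $\Pr_0[\out\ne0]\le\delta$;
\item[(b)] $\Pr_v[E\text{ and }\out\ne v]\le\Pr_0[E]+2\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
In the ideal execution, the simulator's substitution changes the sum from $s$ to $s+\Delta$. Its state at that time, including $\Delta$, is independent of $s$ and has the same distribution under $\Pr_0$ and $\Pr_v$.

Under $\Pr_0$ the point $s+\Delta$ is uniform. So the answer is nonzero with probability $1/q\le1/(2p)$. Adding $3/(2p)$ gives (a).

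Under $\Pr_v$ we have $s=(a,a^2)$ with $a$ uniform in $D_v$. If $\Delta=0$, the answer is $v$. If $\Delta=(\Delta_1,\Delta_2)\ne0$, a nonzero answer requires $2a\Delta_1+\Delta_1^2=\Delta_2$. Since $q$ is odd, at most one $a$ satisfies this. Hence the answer lies outside $\{0,v\}$ with probability at most $1/(2p)$.

Let $\pi$ be the probability that the simulator reports $E$ when it is always given the answer $0$. In the ideal execution, the two preceding paragraphs give
\[ \Pr\nolimits_0[E]\ge\pi-\tfrac1{2p},\qquad
\Pr\nolimits_v[E\text{ and }\out\ne v]\le\pi+\tfrac1{2p}. \]
Passing to the real execution costs $3/(2p)$ in each inequality. The total loss is $4/p=2\delta$.
\end{proof}

For $v\ne0$, let $c_t(v)$ be the number of groups $i$ with $B_i^t=v$. Let $A_v$ be the event that $c_t(v)\ge m$ for some $t\in\{0,\dots,r\}$. Under $\Pr_0$, we call $A_v$ a \emph{false alarm} for $v$.

\subsection{False alarms are necessary}

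\begin{lemma}\label{lem:needed}
For every $v\ne0$, we have $\Pr_0[A_v]\ge3\gamma/8$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be the first time at which at least $m$ groups other than $G_i$ have backup value $v$. We use two attacks on each $G_i$. The first forces $B_i^{\tau_i}$ if $\tau_i$ exists. The second forces $B_i^{\tau_i-1}$ if $\tau_i$ exists and is positive. Each attack reports $E$ exactly when it acts. Since $E$ implies $A_v$, Lemma~\ref{lem:security}(b) gives
\begin{equation}\label{eq:attacks}
\sum_{\text{the $2k$ attacks}}\Pr\nolimits_v[E\text{ and }\out\ne v]\le2k\big(\Pr\nolimits_0[A_v]+2\delta\big).
\end{equation}

Now work under $\Pr_v$, and let $\sigma$ be the first time with $c_\sigma(v)\ge m+1$. By security with no corruptions, all parties output $v$ with probability at least $1-\delta$. In that case $\sigma$ exists.

The value $B_i^0$ depends only on the inputs and tapes of $G_i$, so it has the same distribution under $\Pr_v$ and $\Pr_0$. By Lemma~\ref{lem:security}(a) it equals $v$ with probability at most $\delta$. Markov's inequality gives $\Pr_v[\sigma=0]\le k\delta/(m+1)\le2\delta$. Thus $1\le\sigma\le r$ with probability at least $1-3\delta$.

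On this event, at least $k-m=j$ groups have $B_i^{\sigma-1}\ne v$. Take any such $i$, and note that $\tau_i\le\sigma$.
\begin{itemize}
\item If $\tau_i=\sigma$, the second attack on $G_i$ acts and forces an output other than $v$.
\item If $\tau_i<\sigma$, then at time $\tau_i$ at most $m$ groups hold $v$, and $m$ groups other than $G_i$ do. So $B_i^{\tau_i}\ne v$, and the first attack acts and forces an output other than $v$.
\end{itemize}
The left side of \eqref{eq:attacks} is therefore at least $j(1-3\delta)$. Using $\gamma\le\frac12$ and $\delta\le\gamma/32$, we obtain
\[ \Pr\nolimits_0[A_v]\ge\tfrac\gamma2(1-3\delta)-2\delta\ge\tfrac\gamma2-3\delta\ge\tfrac{3\gamma}8.\qedhere \]
\end{proof}

\subsection{False alarms are rare}

If many groups often hold the same wrong value, an adversary who watches all but one of them should be able to catch the remaining group holding it too. A hard threshold is unsuitable for this, since it might be crossed only when the unobserved group holds something else. We use a soft threshold instead.

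\begin{lemma}\label{lem:rare}
$\displaystyle \frac1{g-1}\sum_{v\ne0}\Pr\nolimits_0[A_v]\le\frac\gamma8+\frac{(r+1)\,k\,\delta\,\theta^{\,k-2j}}{g-1}.$
\end{lemma}

\begin{proof}
All probabilities are under $\Pr_0$. Define
\[ \psi(0)=0,\qquad \psi(c)=\theta^{\max(m-c,\,0)}\quad\text{for } c\ge1. \]
This function is nondecreasing, equals $1$ for $c\ge m$, and satisfies $\psi(c-1)\ge\theta\,\psi(c)$ for $c\ge2$.

Fix $v$ and write $c_t=c_t(v)$. Consider an observer who sees all backup values and, at each time $t=0,\dots,r$, stops with probability $\psi(c_t)$. Let $\tau$ be her stopping time. On $A_v$ she stops surely. Hence
\begin{equation}\label{eq:split}
\Pr[A_v]\le\Pr[\tau\le r,\ c_\tau>j]+\Pr[\tau\le r,\ c_\tau\le j].
\end{equation}

For the first term, let $c_t^{-i}$ count the groups other than $G_i$ that hold $v$ at time $t$. Attack $G_i$ by stopping at time $t$ with probability $\psi(c_t^{-i})$ and forcing $B_i^t$. Condition on all backup values. If $c_t\ge2$, this attack stops at time $t$ with probability
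\[ \psi(c_t^{-i})\prod_{t'<t}\big(1-\psi(c_{t'}^{-i})\big)
\ \ge\ \theta\,\psi(c_t)\prod_{t'<t}\big(1-\psi(c_{t'})\big). \]
The right side is $\theta$ times the conditional probability that $\tau=t$. If $c_t>j$, then $c_t\ge2$, and stopping at $t$ forces $\out=v$ for more than $j$ choices of $i$. Sum over $i$ and $t$, remove the conditioning, and apply Lemma~\ref{lem:security}(a) to each of the $k$ attacks:
\[ k\delta\ \ge\ \theta\,j\,\Pr[\tau\le r,\ c_\tau>j]. \]
So the first term of \eqref{eq:split} is at most $\delta/(\gamma\theta)=\gamma/8$.

For the second term, note that $\psi(c)\le\theta^{m-j}c$ for $0\le c\le j$. Therefore
\[ \Pr[\tau\le r,\ c_\tau\le j]\le\theta^{\,k-2j}\sum_{t=0}^r\E[c_t(v)]. \]
Lemma~\ref{lem:security}(a), applied to the attack that always forces $B_i^t$, gives $\Pr[B_i^t\ne0]\le\delta$. Hence $\sum_{v\ne0}\E[c_t(v)]\le k\delta$ for each $t$. Averaging \eqref{eq:split} over $v$ completes the proof.
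\end{proof}

\subsection{Wrapping up: proof of Theorem~\ref{thm:lower}}

Lemmas~\ref{lem:needed} and~\ref{lem:rare} imply $(r+1)\,k\delta\,\theta^{k-2j}\ge(g-1)\gamma/4$. Substituting $\delta=\theta\gamma^2/8$ and $k\gamma=j$, we get
\[ r+1\ \ge\ \frac{2(g-1)}{j}\,\theta^{-(k-2j+1)}. \]
The theorem follows because $r+1\le2r$ and $1/\theta=j^2p/(16k^2)$. \qed

\section{Extension: a sharper bound for one honest party}\label{sec:refined}

For $h=1$, Theorem~\ref{thm:upper} loses a factor $n^n$, which matters when $p$ is small. The loss arises because the adversary can try for a false consensus in each of $n$ attempts. We remove it by making each such try half as likely to succeed as the previous one.

Modify Algorithm~\ref{alg:protocol} as follows. Set $L=g(4p)^n$. The rates $\rho_i$ are public, start at $1/(4p)$, and carry over between attempts. Settlement is replaced by two steps.
\begin{enumerate}
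\item \emph{Test.} The active parties submit their signed round-$t^*$ tokens to a call with identifiable abort, which has the verification key as a public parameter. If a submission is invalid, the call announces only the first offender. Otherwise it announces only whether there is a veto. An offender, or a party named in a cancellation, is removed, and the test is repeated until an answer is delivered. If there is no veto, each party outputs its token.
\item \emph{Update.} If there is a veto, the active parties holding vetoes broadcast them. The rate of the lowest-numbered party that validly does so, if any, is halved. A new attempt begins.
\end{enumerate}
The repeated test resembles the fair protocol for OR of \citet{GK09}.

\begin{theorem}\label{thm:refined}
Under the assumptions of Fact~\ref{fact:abort}, and provided that $g(4p)^n$ is polynomial in $\kappa$, the modified protocol is private and $1/p$-secure against $n-1$ corruptions. It uses $O(ng\,(4p)^n)$ rounds.
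\end{theorem}

\begin{proof}
Every new attempt and every repeated test follows a removal, which gives the round complexity. The simulator of Section~\ref{sec:sim} knows who holds a veto, so it can also play the test and the update. By (P2), an attempt that reaches round $2K$ is still the last one. Privacy follows as before.

As in Section~\ref{sec:outputs}, it remains to bound the probability of an interception, and the probability of settling on a decoy round $1\le t^*\le2K-2$.

\emph{Interceptions.} After $e$ earlier attempts, at most $n-1-e$ corrupted parties are active and at most $e$ halvings have occurred. So $\prod_{i\in C}\rho_i\ge(4p)^{-(n-1-e)}2^{-e}$. By Lemma~\ref{lem:attempt}, the next attempt has an interception with probability at most $(4p)^{-1}(2p)^{-e}$. The sum over $e\ge0$ is at most $1/(2p)$.

\emph{Settling on a decoy.} Call an attempt a \emph{probe} if $1\le t^*\le2K-2$ and, in some test, all submissions are valid and no active corrupted party holds a veto. The protocol can settle on a decoy only in a probe.

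Before the first such test, every announcement is determined by the corrupted parties' own submissions. So whether an attempt is a probe is independent of the honest marks in its decoys. Given that it is a probe, all honest parties are marked in the relevant phase with probability $Q=\prod_{i\in H}\rho_i$. If they are not all marked, the test reports a veto. The active corrupted parties still hold none, since $S$ only shrinks. The update therefore halves an honest party's rate, and with it $Q$.

Initially $Q\le1/(4p)$, and $Q$ never increases. The total probability of settling on a decoy is thus at most $\frac1{4p}(1+\frac12+\frac14+\cdots)=\frac1{2p}$. Adding the two bounds gives $1/p$.
\end{proof}

\section{Conclusions and open questions}

Partial fairness for all functionalities with polynomial range is possible exactly when a constant fraction of the parties is honest, and it can then be combined with full privacy. The number of rounds is determined by how often a coalition can be shown a convincing false output without misleading the honest parties.

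Three questions remain. First, we have not determined the exact exponent of $p$; for $h=1$ it lies between $n-1$ and $n$. Second, we removed the factor $n^{n/h}$ only for $h=1$. It would be good to remove it for all $h$, which matters when $p$ is much smaller than $n$. Third, the domain of our hard function grows with $p$. For a fixed domain size and one honest party, a bound of $2^{O(n)}p$ rounds is not excluded by our results.

\end{document}
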